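\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\O{\mathcal{O}}
\def\eps{\varepsilon}
\def\sC{\mathsf{C}}
\def\sS{\mathsf{S}}
\def\cH{\mathcal{H}}

\begin{document}

\title[Criteria for the Borel summability of WKB solutions]{Necessary and sufficient conditions\\ for the Borel summability of WKB solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the WKB solutions of $W''=(u^2+\psi(\xi))W$, with a general analytic potential $\psi$, are Borel summable in the large parameter $u$. The Borel transform continues analytically along a segment $[0,2\xi]$ if and only if $\psi$ continues along $[0,\xi]$ with only apparent poles. If $\psi$ is analytic in a sector, the WKB series is summable in a sector of directions if and only if $\psi$ is bounded in such a sector. If $\psi$ is analytic in a half-strip and real on its axis, the series is summable in the direction of the axis if and only if the Schr\"odinger operator is bounded below and $\psi$ grows at most quadratically in a half-strip. The proofs recover the potential from a Fredholm determinant built from the Borel transform. Applications are given to meromorphic potentials, the Bessel equation and anharmonic oscillators.
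\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the Schr\"odinger-type equation
\begin{equation}\label{eq0}
\frac{\d^2w}{\d z^2}=\left(u^2f_0(z)+f_2(z)\right)w,
\end{equation}
in which $u$ is a large parameter, and $f_0$ and $f_2$ are analytic near a point $z_0$ with $f_0(z_0)\neq0$. The Liouville transformation $\xi=\int_{z_0}^zf_0^{1/2}(t)\,\d t$, $W=f_0^{1/4}w$ turns it into
\begin{equation}\label{eq}
\frac{\d^2W}{\d\xi^2}=\left(u^2+\psi(\xi)\right)W,\qquad \psi=\frac{f_2}{f_0}-\frac{1}{f_0^{3/4}}\frac{\d^2}{\d z^2}\frac{1}{f_0^{1/4}}.
\end{equation}
Here $\psi$ can be any function analytic at $\xi=0$. Equation \eqref{eq} has the formal WKB solution
\begin{equation}\label{wkb}
\widehat W(u,\xi)=\exp\Big(-\int_0^\xi\widehat Y(u,t)\,\d t\Big)=\e^{-u\xi}\Big(1+\sum_{n=1}^\infty\frac{A_n(\xi)}{u^n}\Big),\qquad \widehat Y(u,\xi)=u+\sum_{n=1}^\infty\frac{Y_n(\xi)}{u^n},
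\end{equation}
where $\widehat Y^2-\widehat Y'=u^2+\psi$, that is,
\begin{equation}\label{rec}
2Y_1=\psi,\qquad 2Y_{n+1}=Y_n'-\sum_{j=1}^{n-1}Y_jY_{n-j}\quad(n\ge1).
\end{equation}
A second formal solution results from changing the sign of $u$. The series $\widehat Y$ does not depend on how $\widehat W$ is normalised, so we work with its Borel transform
\[
F(t,\xi)=\sum_{n=0}^\infty\frac{Y_{n+1}(\xi)}{n!}t^n,\qquad F(t)=F(t,0).
\]

Exact WKB analysis, which goes back to Voros \cite{Voros}, replaces the divergent series \eqref{wkb} by their Borel sums, and its first question is when these sums exist. Dunster, Lutz and Sch\"afke \cite{DLS} proved that they do if $\psi$ is analytic and $\O(|\xi|^{-2})$ in a suitable domain containing a half-strip. Nemes \cite{Nemes} weakened the decay to $\O(|\xi|^{-1-\rho})$ and admitted a further term $u\phi(\xi)$ in the potential. The theorem of Koike and Sch\"afke (see \cite{IN}) concerns meromorphic potentials whose poles satisfy certain order conditions. Nikolaev's theorem \cite{Nik1} covers, in essence, potentials $\psi$ that are bounded in a half-strip, and in \cite{Nik2} he studied the continuation of the Borel transform for equations on compact Riemann surfaces.

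These are all sufficient conditions. To our knowledge, results in the opposite direction have been confined to special singularities, such as turning points, and to explicit examples, such as the multisummable series of Suzuki and Takei \cite{ST,Takei}. In \cite[\S7]{Nemes} it is conjectured that the singularities of the Borel transform lie at $t=2(\xi_k-\xi)$, where the $\xi_k$ are the singularities of the potential, and the general case is left open. Our aim is to give conditions on $\psi$ that are both necessary and sufficient.

We need some definitions. For $r>0$, let $U(r)$ be the set of points at distance less than $r$ from $[0,+\infty)$. The WKB series is \emph{Borel summable} in the direction $\theta$ if $F$ continues analytically to some $\e^{\im\theta}U(r)$ and satisfies $|F(t)|\le C\e^{\sigma|t|}$ there. This is the notion used in \cite{DLS,Nemes}. The series is \emph{$1$-summable} in the direction $\theta$ if the same holds in a sector about the ray $\arg t=\theta$, that is, an open sector with vertex $0$ containing this ray. A pole of $\psi$ is \emph{apparent} if, for every $u$, all solutions of \eqref{eq} are meromorphic there. By \cite[\S3]{DG}, this happens exactly when the Laurent series at the pole $a$ has the form
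\[
\psi(\xi)=\frac{m(m+1)}{(\xi-a)^2}+\sum_{n=0}^\infty c_n(\xi-a)^n,\qquad m\in\mathbb Z_{>0},\quad c_1=c_3=\dots=c_{2m-1}=0.
\]

\begin{theorem}\label{thm1}
Let $\xi_1\in\mathbb C$. The Borel transform $F$ continues analytically along $[0,2\xi_1]$ if and only if $\psi$ continues meromorphically along $[0,\xi_1]$ and all its poles on this segment are apparent. In particular,
\[
\limsup_{n\to\infty}\left|\frac{Y_n(0)}{n!}\right|^{1/n}=\frac1{2\varrho},
\]
where $\varrho\le+\infty$ is the radius of the largest disc about $0$ in which $\psi$ is meromorphic with only apparent poles.
\end{theorem}

Thus summability forces $\psi$ to be meromorphic in a half-strip or a sector, with only apparent poles. The analyticity hypotheses in the next two theorems serve only to exclude such poles.

\begin{theorem}\label{thm2}
Suppose that $\psi$ continues analytically to a sector about the ray $\arg\xi=\theta$. The WKB series is $1$-summable in the direction $\theta$ if and only if $\psi$ is bounded in some sector about this ray.
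\end{theorem}

For Borel summability in a single direction the answer is different.

\begin{theorem}\label{thm3}
Suppose that $\psi$ is analytic in $U(d)$ for some $d>0$, and real on $[0,+\infty)$. The WKB series is Borel summable in the direction $0$ if and only if both of the following hold.
\begin{enumerate}[\rm(i)]
\item The operator $-\d^2/\d x^2+\psi(x)$ is bounded below on $C_c^\infty(0,+\infty)\subset L^2(0,+\infty)$.
\item $\psi(\xi)=\O(|\xi|^2)$ as $\xi\to\infty$ in $U(r)$, for some $r>0$.
\end{enumerate}
In this case the Borel sum of $\widehat W$ is the square integrable solution of \eqref{eq} with $W(u,0)=1$.
\end{theorem}

\paragraph{\emph{Remarks.}}
\begin{enumerate}[(i)]
\item The theorems apply equally to the WKB solutions themselves. If a WKB solution with any normalisation is summable uniformly near $\xi=0$, then so is its logarithmic derivative \cite[Ch.~5]{MS}. The converse, for the normalisation \eqref{wkb}, follows from Lemma \ref{lemsum} below.
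\item Theorem \ref{thm1} settles the conjecture of \cite{Nemes} on the principal sheet when $\phi\equiv0$. The first singularity of $\psi$ on a ray that is not an apparent pole produces a singularity of $F$, whatever its nature, and apparent poles produce none.
\item For potentials without poles, the ``if'' parts of Theorems \ref{thm1} and \ref{thm2} are known in substance; the new content is the converse. In Theorem \ref{thm3} both implications are new, since the summability theorems quoted above do not allow $\psi$ to grow.
\item The function $2F(2\alpha)$ is the $A$-amplitude of Simon \cite{Simon}, which determines the potential locally. Lemmas \ref{lemfwd} and \ref{lemGL} are analytic versions of results in \cite{GS,AMR,Remling}, and rest on the Gelfand--Levitan equation and Dyson's determinant formula \cite{Dyson}. We include their short proofs. The guiding idea is that a summable WKB series makes the potential almost reflectionless at high frequencies. For related exactly reflectionless classes, meromorphy was established by Segal and Wilson \cite{SW} and uniform bounds by Lundina and Marchenko (see \cite{Mar2}). The estimates of Sections \ref{sec4} and \ref{sec5} can be viewed as stable forms of such results.
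\end{enumerate}

The paper is arranged as follows. Section \ref{sec2} introduces the Fredholm determinant and estimates it. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively. Section \ref{sec6} contains applications, and Section \ref{sec7} describes what remains open.

\section{The Borel transform and its Fredholm determinant}\label{sec2}

The letters $C$ and $c$ denote positive constants that may change from line to line. Replacing $\psi(\xi)$ by $\e^{2\im\theta}\psi(\e^{\im\theta}\xi)$ replaces $F(t)$ by $\e^{2\im\theta}F(\e^{\im\theta}t)$. We use this \emph{rotation} to move a given ray to the positive axis. Put $\Lambda(t)=\int_0^tF(s)\,\d s$, which is the Borel transform of $\widehat Y(u,0)/u-1$.

\begin{lemma}\label{lemfwd}
If $\psi$ is analytic near $[0,\xi]$ and $|\psi|\le m^2$ on this segment, then $F$ continues analytically along $[0,2\xi]$ and $|F(2\xi)|\le\frac12m^2\e^{2m|\xi|}$. If $\psi$ is analytic and $|\psi|\le m^2$ in a disc of radius $r$ about $\xi$, then
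\begin{equation}\label{Ybound}
|Y_n(\xi)|\le\left(\e\max(m,n/r)\right)^{n+1}\qquad(n\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be a bounded convex neighbourhood of $[0,\xi]$ in which $\psi$ is analytic and bounded. Successive approximation gives a solution, analytic for $x,y,x-y\in D$, of
\[
\Phi(x,y)=\tfrac12\psi(x)-\int_0^y\psi(x-s)\int_s^x\Phi(v,s)\,\d v\,\d s.
\]
The function $K(t,\xi)=-\int_{t/2}^{\xi+t/2}\Phi(v,t/2)\,\d v$ satisfies
\[
K_{\xi\xi}-2K_{\xi t}=\psi(\xi)K,\qquad K(t,0)=0,\qquad 2K_\xi(0,\xi)=-\psi(\xi).
\]
Its Taylor coefficients in $t$ therefore obey the same recursion as the $A_n$, and $K=\sum_{n\ge0}A_{n+1}(\xi)t^n/n!$. Since $A_n'(0)=-Y_n(0)$, we get $F(t)=\Phi(t/2,t/2)$. After a rotation, for $0\le y\le x\le\xi$ the $n$th term of the iteration is at most $\frac12m^2(m^2xy)^n/n!^2$, which gives the bound on $F$. For \eqref{Ybound}, apply this bound with base point $\xi$, and use Cauchy's estimate for $Y_{n+1}$ on the circle $|t|=\min(r,n/m)$.
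\end{proof}

Let $\sC(u,\xi)$ and $\sS(u,\xi)$ be the solutions of \eqref{eq} with $\sC=\sS'=1$ and $\sC'=\sS=0$ at $\xi=0$. They are even entire functions of $u$. If $|\psi|\le m^2$ on $[0,T]$, then
\begin{equation}\label{trivial}
|\sC(u,T)|,\ |u\sS(u,T)|\le\exp\big(T|\Re u|+2mT\min(1,m/|u|)\big).
\end{equation}
For $|u|\ge m$ this follows by variation of constants and Gronwall's inequality, and for $|u|\le m$ by comparison with $W''=2m^2W$. The classical transformation operators \cite[\S1.2]{Mar1} give
\begin{equation}\label{trans}
\begin{split}
2\sC(u,\xi)&=\e^{u\xi}+\e^{-u\xi}+\int_{-\xi}^\xi L^+(\xi,y)\e^{uy}\,\d y,\\
2u\sS(u,\xi)&=\e^{u\xi}-\e^{-u\xi}+\int_{-\xi}^\xi L^-(\xi,y)\e^{uy}\,\d y,
\end{split}
\end{equation}
where $L^+$ is even in $y$, $L^-$ is odd in $y$, and $L^-(\xi,\xi)=\frac12\int_0^\xi\psi$. The kernels are constructed by successive approximation, and are analytic when $\xi$ and $\frac12(\xi\pm y)$ lie in a convex neighbourhood of $0$ in which $\psi$ is analytic.

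For $x,y\ge0$ put
\[
\Omega(x,y)=\tfrac12\big(\Lambda(|x-y|)-\Lambda(x+y)\big),
\]
and for $\xi>0$ let $\tau(\xi)$ be the Fredholm determinant of $1+\Omega$ on $L^2(0,\xi)$. Rescaled to $(0,1)$, the kernel becomes $\frac12\xi(\Lambda(\xi|x-y|)-\Lambda(\xi(x+y)))$. This defines $\tau(\xi)$ for complex $\xi$, compatibly with rotations. The function $\tau$ is analytic near $[0,\xi]$ whenever $F$ is analytic near $[0,2\xi]$.

\begin{lemma}\label{lemGL}
If $\psi$ is analytic near $[0,\xi]$, then for $t\in[0,2\xi]$
\begin{equation}\label{volterra}
L^+(\xi,\xi-t)=L^-(\xi,\xi-t)+\Lambda(t)+\int_0^tL^-(\xi,\xi-s)\Lambda(t-s)\,\d s,
\end{equation}
and
\begin{equation}\label{tau}
\tau(\xi)=\exp\Big(-\frac12\int_0^\xi(\xi-x)\psi(x)\,\d x\Big),\qquad \psi=-2(\log\tau)''.
\end{equation}
If moreover $\xi>0$, then
\begin{equation}\label{GL}
L^-(\xi,y)+\Omega(\xi,y)+\int_0^\xi L^-(\xi,v)\Omega(v,y)\,\d v=0\qquad(0\le y\le\xi).
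\end{equation}
\end{lemma}

\begin{proof}
By analytic continuation it suffices to take $\xi$ small and positive. The ratio $\sC(u,\xi)/\sS(u,\xi)$ is the value of $-W'/W$ at $0$ for the solution that vanishes at $\xi$. By the Liouville--Green expansions \cite[Ch.~10]{Olver}, its asymptotic expansion as $u\to+\infty$ is $\widehat Y(u,0)$. On the other hand, Watson's lemma applies to \eqref{trans} after the substitution $y=\xi-t$. Comparing the two expansions and taking Borel transforms gives \eqref{volterra}.

Subtracting \eqref{volterra} at $t=\xi+y$ from \eqref{volterra} at $t=\xi-y$ eliminates $L^+$, and since $L^-$ is odd the result is \eqref{GL}. Thus $-L^-(\xi,\xi)$ is the value at $(\xi,\xi)$ of the kernel of $(1+\Omega)^{-1}\Omega$ on $(0,\xi)$. By the formula for the derivative of a Fredholm determinant with respect to an endpoint, this value is $\tau'(\xi)/\tau(\xi)$. This proves \eqref{tau}.
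\end{proof}

\begin{lemma}\label{lemsum}
Suppose that $F$ is analytic with $|F(t)|\le C\e^{\sigma|t|}$ in some $U(r)$, where $\sigma>0$. For $\Re u>\sigma$ put
\begin{equation}\label{sum}
Y(u)=u+\int_0^{+\infty}\e^{-ut}F(t)\,\d t,\qquad W(u,\xi)=\sC(u,\xi)-Y(u)\sS(u,\xi).
\end{equation}
If $\xi>0$ and $\psi$ is analytic near $[0,\xi]$, then $\e^{u\xi}W(u,\xi)=1+\int_0^{+\infty}\e^{-ut}K(t,\xi)\,\d t$, where
\[
2K(t,\xi)=\Lambda(t)-\Lambda(t+2\xi)-\int_{-\xi}^\xi L^-(\xi,y)\Lambda(t+\xi+y)\,\d y.
\]
The same holds for small complex $\xi$. In particular, $\e^{u\xi}W(u,\xi)$ is bounded for $\Re u\ge\sigma+1$, and $W$ is the Borel sum of $\widehat W$.
\end{lemma}

\begin{proof}
Insert \eqref{trans} and $Y(u)/u=1+\int_0^{+\infty}\e^{-ut}\Lambda(t)\,\d t$ into \eqref{sum}. Then $\e^{-u\xi}W-\e^{-2u\xi}$ appears as the Laplace transform of a function that vanishes on $[0,2\xi]$, by \eqref{volterra}, and equals $K(t-2\xi,\xi)$ for $t>2\xi$. Both sides of the resulting identity are analytic in $\xi$. By Watson's lemma it gives an expansion of $W$ which is a formal solution equal to $1$ at $\xi=0$, and this must be $\widehat W$.
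\end{proof}

Formula \eqref{tau} converts upper bounds for $\tau$ into information about $\psi$. The next two lemmas supply such bounds.

\begin{lemma}\label{lemdet}
Let $\nu$ be a complex measure carried by the disc $|u|\le R$ and the imaginary axis, with total variation $b$ in the disc and $b'$ outside it. If $\Omega(x,y)=\int\sinh(ux)\sinh(uy)\,\d\nu(u)$ for $0\le x,y\le\ell$, then
\[
\log|\tau(\ell)|\le\ell b'+C\big(1+R\ell+\log(1+\ell b)\big)^2
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
The part of the operator coming from $|u|>R$ has trace norm at most $\ell b'$. In the other part, expand $\sinh(ux)$ in powers of $x$. This gives a sum of rank-one operators, the $n$th of norm at most $\ell b\,\e^{R\ell}(R\ell)^n/n!\le\ell b\,\e^{3R\ell}2^{-n}$. For trace class operators we have $|\det(1+A)|\le\det(1+|A|)\le\e^{\|A\|_1}$ and, by \cite{SS}, $\det(1+|A+B|)\le\det(1+|A|)\det(1+|B|)$. Hence
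\[
\log|\tau(\ell)|\le\ell b'+\sum_{n=1}^\infty\log\big(1+\ell b\,\e^{3R\ell}2^{-n}\big),
\]
and the claim follows.
\end{proof}

\begin{lemma}\label{lemcos}
Let $\delta,B>0$, let $N\ge2$ be an integer and let $0<|\xi|\le N$. Suppose that $F$ is analytic with $|F|\le\e^N$ within distance $\delta$ of $[0,2\xi]$, and that $|Y_n(0)|\le(B(n+N))^{n+1}$ for all $n$. Then
\begin{equation}\label{taubound}
\log|\tau(\xi)|\le CN^2(1+|\xi|)^2.
\end{equation}
If $\xi>0$, then for $0\le x,y\le\xi$
\[
\Omega(x,y)=\frac2\pi\int_0^{+\infty}\omega(k)\sin(kx)\sin(ky)\,\d k,
\]
where $|\omega(k)|\le\e^{CN}$ for all $k$, and $|\omega(k)|\le R^2/(2k^2)$ for $k\ge R=C_0N$. The constants depend only on $\delta$ and $B$. The function $\omega$ is real if $F$ is real on the real axis.
\end{lemma}

\begin{proof}
By rotation, assume $\xi>0$. Convolving an indicator function with $N+1$ normalised indicators of short intervals, we obtain a real cut-off $\vartheta$ which equals $1$ on $[0,2\xi]$, vanishes beyond $2\xi+\delta/2$, and satisfies $|\vartheta^{(n)}|\le(CN)^n$ for $n\le N$. Put $\omega(k)=\int_0^{+\infty}\vartheta(t)\Lambda(t)\cos(kt)\,\d t$, so that $|\omega|\le\e^{CN}$. Cauchy's estimates give $|(\vartheta\Lambda)^{(N)}|\le(CN)^N$. Since $\Lambda(0)=0$ and $\Lambda^{(n)}(0)=Y_n(0)$, integrating by parts $N$ times yields
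\[
|\omega(k)|\le\sum_{n=1}^{N-1}\left(\frac{2BN}k\right)^{n+1}+\left(\frac{CN}k\right)^N.
\]
This is at most $R^2/(2k^2)$ for $k\ge R$, if $C_0$ is large. The formula for $\Omega$ follows by inversion of the cosine transform, and \eqref{taubound} follows from Lemma \ref{lemdet} with $b\le\e^{CN}$ and $b'\le R$.
\end{proof}

\section{Singularities of the Borel transform}\label{sec3}

In this section we prove Theorem \ref{thm1}. Its last assertion follows from the first and the Cauchy--Hadamard formula.

Suppose first that $F$ is analytic in $2D$, where $D$ is a convex neighbourhood of $[0,\xi_1]$. Then $\tau$ is analytic in $D$ and $\tau(0)=1$, so by \eqref{tau} the potential is meromorphic in $D$. Rescale \eqref{GL} to the interval $(0,1)$. Its kernel and its inhomogeneous term depend analytically on $\xi\in D$. By Fredholm's formula for the solution, the map $\xi\mapsto\tau(\xi)L^-(\xi,\xi\,\cdot)$ extends analytically to $D$, with values in the continuous functions on $[-1,1]$. By \eqref{volterra} the same is true of $L^+$. Hence \eqref{trans} continues $\sC$ and $\sS$ meromorphically to $D$, for every $u$. All poles of $\psi$ in $D$ are therefore apparent.

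For the converse we remove the poles by Darboux transformations, as in \cite{DG}. At an apparent pole $a$ the equation has a regular singularity with exponents $-m$ and $m+1$, where $m\ge1$. (Exponents $0$ and $1$ would mean a simple pole, and this produces a logarithm.) We argue by induction on the largest $m$ that occurs on $[0,\xi_1]$. If there are no poles, Lemma \ref{lemfwd} applies.

Otherwise, choose $\lambda\in\mathbb C$ outside the image of the segment under the meromorphic function $\sC(0,\cdot)/\sS(0,\cdot)$. The solution $\chi=\sC(0,\cdot)-\lambda\sS(0,\cdot)$ has no zeros on the segment, and has a pole of order $m$ at each pole with exponents $-m$, $m+1$. Put $g=\chi'/\chi$ and $\psi_1=\psi-2g'=g^2-g'$. If $W$ solves \eqref{eq}, then $W_1=W'-gW$ solves the equation with potential $\psi_1$, and
\begin{equation}\label{darboux}
W_1'+gW_1=u^2W.
\end{equation}
So for $u\neq0$ all solutions of the new equation are meromorphic near the segment. The same holds for $u=0$, by continuity of the monodromy. The potential $\psi_1$ has no new poles on the segment, and at each old pole $m$ is lowered by one. By induction, its Borel transform continues along $[0,2\xi_1]$.

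Let $\widehat Z$ be the series \eqref{wkb} of the Riccati equation for $\psi_1$, and let $\Lambda_1$ be the corresponding function $\Lambda$. Applied to $\widehat W$, identity \eqref{darboux} gives $(\widehat Y+g)(\widehat Z-g)=u^2$. Divide by $u^2$, put $\xi=0$ and take Borel transforms. With $*$ denoting convolution along $[0,t]$, we get
\[
\Lambda+\Lambda_1+(\Lambda+g(0))*(\Lambda_1-g(0))=0.
\]
This is a linear Volterra equation for $\Lambda$ whose data are analytic in a convex neighbourhood of $[0,2\xi_1]$. Hence $\Lambda$, and with it $F$, is analytic there. \qed

\section{Summability in a sector of directions}\label{sec4}

We now prove Theorem \ref{thm2}. By rotation we take $\theta=0$. If $\psi$ is bounded in a sector, then $F$ is of exponential type in that sector by Lemma \ref{lemfwd}.

Conversely, suppose that $\psi$ and $F$ are analytic and $|F(t)|\le C\e^{\sigma|t|}$ in the closed sector of half-opening $4\eps$, where $0<\eps\le\pi/16$. Rotating the path of integration in \eqref{sum}, we find $R\ge\sigma+1$ such that $Y$ is analytic and
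\begin{equation}\label{wide}
|Y(u)-u|\le C/|u|\le|u|/2\qquad\text{for}\quad|u|\ge R,\quad|\arg u|\le\tfrac\pi2+3\eps.
\end{equation}
The first lemma bounds $\psi$ by its own averages, and the second shows that these averages are small compared with its maximum.

\begin{lemma}\label{lemharnack}
For $|\arg\xi|\le\eps$ and $|\xi|=T\ge1$,
\[
|\psi(\xi)|\le C+\frac CT\max_{0\le x\le T}\Re\int_0^x\psi(y)\,\d y.
\]
\end{lemma}

\begin{proof}
Let $\mathscr C$ be the upward contour that follows the imaginary axis for $|u|\ge R$ and the right half of the circle $|u|=R$ in between. The integral $\frac1{2\pi\im}\int_{\mathscr C}(Y(u)/u-1)\e^{ut}\,\d u$ equals $\Lambda(t)$ for $t\ge0$ and vanishes for $t\le0$. Adding its values at $\pm t$ gives $\Lambda(|t|)$, and therefore
\[
\Omega(x,y)=-\frac1{\pi\im}\int_{\mathscr C}\Big(\frac{Y(u)}u-1\Big)\sinh(ux)\sinh(uy)\,\d u.
\]
By \eqref{wide}, the measure in this formula has bounded total variation. The same holds uniformly after any rotation through an angle at most $2\eps$. Lemma \ref{lemdet} thus gives $\log|\tau(\xi)|\le C(1+|\xi|)^2$ for $|\arg\xi|\le2\eps$.

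By \eqref{tau}, $\log\tau$ is analytic in this sector. For large $C_1$, the function $g(\xi)=C_1(1+\xi)^2-\log\tau(\xi)$ therefore has positive real part there. The inequalities of Carath\'eodory and Harnack, applied on discs of radius $cT$, give
\[
|g''(\xi)|\le CT^{-2}\,\Re g(\xi)\le CT^{-2}\,\Re g(T)\qquad(|\arg\xi|\le\eps,\ |\xi|=T).
\]
Since $\psi=2g''-4C_1$ and $g(T)=C_1(1+T)^2+\frac12\int_0^T\int_0^x\psi(y)\,\d y\,\d x$, the lemma follows.
\end{proof}

\begin{lemma}\label{lemmean}
For each $\eta>0$ there is $m_0$ with the following property. If $T\ge1$, $m\ge m_0$ and $|\psi|\le m^2$ on $[0,T]$, then $\Re\int_0^T\psi(x)\,\d x\le\eta m^2T$.
\end{lemma}

\begin{proof}
Fix numbers $4\le a<b$. The constants $C$ below do not depend on $a$, $b$, $m$ or $T$, and $o(1)$ refers to $m\to\infty$ with $a$ and $b$ fixed, uniformly in $T\ge1$. Put
\[
p(u)=\e^{uT}W(u,T),\qquad q(u)=2u\e^{-uT}\sS(u,T).
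\]
We consider $p$ in the region \eqref{wide}, and $q$ for $|u|\ge R$, $\Re u\ge0$.

\emph{Bounds on two circles.} On $|u|=R$, estimate \eqref{trivial} shows that $\log|p|$ and $\log|q|$ are at most $CmT$. We claim that
\begin{equation}\label{outer}
\log|p(u)|,\ \log|q(u)|\le CT+Cb^{-1/2}mT\qquad(|u|=bm).
\end{equation}
For $q$, and for $p$ when $\Re u\le R$, this again follows from \eqref{trivial}. In the half-plane $\Re u\ge R$ the function $p$ is bounded, by Lemma \ref{lemsum}, so $\log|p|$ is at most the Poisson integral of its boundary values. These are at most $CT+2mT\min(1,m/|u|)$. The part of the boundary with $|u|\le b^{1/2}m$ has harmonic measure at most $Cb^{-1/2}$ at a point of modulus $bm$. This proves \eqref{outer}.

\emph{A three circles inequality.} Where $Y(u)$ and $Y(-u)$ are both defined, \eqref{sum} gives
\[
p(-u)=\e^{-2uT}p(u)+\frac{Y(u)-Y(-u)}{2u}\,q(u),
\]
and the fraction has modulus between $\frac12$ and $\frac32$. Write $u=\e^{\rho+\im\alpha}$, and define subharmonic functions
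\begin{align*}
V_1&=\log\max(|p(u)|,|q(u)|)&&\text{for }|\alpha|<\tfrac\pi2,\\
V_2&=\log\max(|p(u)|,|p(-u)|)&&\text{for }|\alpha-\tfrac\pi2|<3\eps.
\end{align*}
The two intervals cover $\mathbb R/\pi\mathbb Z$. As $|\e^{-2uT}|\le1$ for $\Re u\ge0$, we have $|V_1-V_2|\le\log4<2$ on both components of the overlap.

Choose smooth functions $\chi_1(\alpha)$ and $\chi_2(\alpha)$ on the two intervals, with values in $[-2,0]$, such that each equals $-2$ near the ends of its own interval and $0$ near the ends of the other. Then
\[
V=\max(V_1+\chi_1,V_2+\chi_2)+C\rho^2
\]
is subharmonic on the cylinder $\rho>\log R$, $\alpha\in\mathbb R/\pi\mathbb Z$, if $C$ is large. Here a term is omitted from the maximum where it is undefined. Consequently $\max_\alpha V$ is a convex function of $\rho$. Interpolating between the two circles, we obtain
\begin{equation}\label{qupper}
\begin{split}
\log|q(am)|&\le\frac{\log(b/a)}{\log(bm/R)}\,CmT+C\log^2(bm)+CT+Cb^{-1/2}mT\\
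&=\big(Cb^{-1/2}+o(1)\big)mT.
\end{split}
\end{equation}

\emph{A lower bound.} Let $u=am$, and put $P=\sS'+u\sS$ and $v=(\sS'-u\sS)/P$. Then $P(0)=v(0)=1$ and
\[
v'=-2uv+\frac\psi{2u}(1-v)^2,\qquad \frac{P'}P=u+\frac\psi{2u}(1-v).
\]
The first equation shows that $|v|\le1$ and $|v(x)|\le\e^{-2ux}+a^{-2}$ on $[0,T]$. In particular $|v(T)|\le\frac12$. Since $2u\sS=P(1-v)$, integration of the second equation gives
\[
\log|q(am)|\ge\frac1{2am}\Re\int_0^T\psi(x)\,\d x-\frac{mT}{2a^3}-1.
\]
Together with \eqref{qupper}, this yields
\[
\Re\int_0^T\psi(x)\,\d x\le\big(a^{-2}+Cab^{-1/2}+o(1)\big)m^2T.
\]
It remains to choose first $a$, then $b$, and then $m_0$ large.
\end{proof}

Let $M(T)=\max_{[0,T]}|\psi|$. The two lemmas give
\[
|\psi(\xi)|\le C+C\eta\max(M(T),m_0^2)\qquad(|\arg\xi|\le\eps,\ |\xi|\le T),
\]
where $C$ is independent of $\eta$ and $T\ge1$. Fix $\eta$ with $C\eta\le\frac12$. Taking $\xi$ real shows that $M(T)$ is bounded. The same inequality then shows that $\psi$ is bounded for $|\arg\xi|\le\eps$. \qed

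\section{Summability in a single direction}\label{sec5}

In this section we prove Theorem \ref{thm3}, starting with some standard resolvent estimates. Let $\cH$ be a self-adjoint realisation of $-\d^2/\d x^2+\psi$ in $L^2(0,+\infty)$ with the Dirichlet condition at $0$. Suppose that $\cH\ge-\sigma^2$, where $\sigma>0$, and let $\Re u\ge\sigma+1$. Then $\|(\cH+u^2)^{-1}\|\le1$. Choose a smooth compactly supported $\varphi$ with $\varphi(0)=1$. The Weyl solution
\[
W_\cH=\varphi-(\cH+u^2)^{-1}\big(-\varphi''+(u^2+\psi)\varphi\big)=\sC-Y_\cH(u)\sS
\]
is analytic in $u$ and has norm at most $C|u|^2$. The diagonal of the Green function is $G(u,x)=W_\cH(u,x)\sS(u,x)$. Put $M(x)=\max_{[0,x+1]}|\psi|$. Any solution $y$ of \eqref{eq} satisfies
\begin{equation}\label{local}
|y(x)|+|y'(x)|\le C\big(|u|^2+M(x)\big)\|y\|_{L^2(x,x+1)}.
\end{equation}
It follows that
\begin{equation}\label{resolvent}
|W_\cH(u,x)|+|W_\cH'(u,x)|\le C\big(|u|^2+M(x)\big)^2.
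\end{equation}
The same bound holds for $G(u,x)$ when $x\ge1$, as one sees by using a function $\varphi$ supported in $[x-1,x+1]$ whose derivative has a unit jump at $x$. Finally, $\Re(u/(\lambda+u^2))\ge0$ for $\lambda\ge-\sigma^2$, so the spectral theorem gives
\begin{equation}\label{positive}
\Re\big(uG(u,x)\big)\ge0.
\end{equation}

\subsection{Sufficiency}

Assume (i) and (ii), and let $\cH$ be the Friedrichs extension. By \eqref{Ybound},
\[
|Y_n(x)|\le(B(n+x))^{n+1}\qquad(x\ge0,\ n\ge1)
\]
for some $B$. Let $\Re u\ge\sigma+1$ with $|u|$ large, and put
\[
N=\Big\lfloor\frac{|u|}{40B}\Big\rfloor,\qquad Z(x)=u+\sum_{n=1}^N\frac{Y_n(x)}{u^n}\qquad(0\le x\le N).
\]
On this interval $|Y_n|\le(|u|/10)^{n+1}$ for $n\le N+1$. By \eqref{rec},
\[
\mathcal R:=Z^2-Z'-u^2-\psi=-\frac{2Y_{N+1}}{u^N}+\sum_{\substack{j,l\le N\\ j+l>N}}\frac{Y_jY_l}{u^{j+l}},
\]
and the sum of the moduli of these terms is $\O(\e^{-c|u|})$.

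Let $Z_{\rm o}$ and $Z_{\rm e}$ be the parts of $Z$ containing the odd and the even powers of $u$. Then $|Z_{\rm o}/u-1|\le\frac12$. The odd part of the last identity gives $2Z_{\rm o}Z_{\rm e}-Z_{\rm o}'=\O(\e^{-c|u|})$, so $\int_0^xZ_{\rm e}$ is bounded. The $Y_n(x)$ are real, and $|\Re u^{-n}|\le n|u|^{-n-1}\Re u$ for odd $n$. Hence $\Re Z_{\rm o}\ge\frac12\Re u\ge\frac12$. Therefore $E(x)=\exp(-\int_0^xZ)$ satisfies $|E(x)|\le C\e^{-x/2}$.

Now integrate the identity $(E(W_\cH'+ZW_\cH))'=-\mathcal REW_\cH$ over $[0,N]$ and use \eqref{resolvent}. The result is
\[
Y_\cH(u)-Z(0)=\O(\e^{-c|u|}).
\]
Since $|Y_j(0)|\le(Bj)^{j+1}$ and $N$ is comparable with $|u|$, adding or removing terms gives
\[
\Big|Y_\cH(u)-u-\sum_{j=1}^{n-1}\frac{Y_j(0)}{u^j}\Big|\le\frac{C^nn!}{|u|^n}\qquad(n\ge1),
\]
uniformly in a right half-plane. By Nevanlinna's theorem \cite{Sokal}, such bounds imply that the series is Borel summable with sum $Y_\cH$. By Lemma \ref{lemsum}, the sum of $\widehat W$ is $W_\cH$. \qed

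\subsection{Necessity}

Assume that $F$ is analytic with $|F(t)|\le C\e^{\sigma|t|}$ in $U(2r)$, where $r\le d$ and $\sigma>0$. Below, $T$ is a large positive number, and all constants are independent of $T$, $u$ and $n$. The main task is to prove that $|Y_n(T)|\le(C(n+T))^{n+1}$.

\medskip\noindent\emph{Step 1: a crude bound.} Lemma \ref{lemcos}, with $N$ comparable to $T$, gives $\log|\tau|\le CT^4$ on the part of $U(r/2)$ where $|\xi|<T+2$. By \eqref{tau}, $2CT^4-\log|\tau|$ is a positive harmonic function there, equal to $2CT^4$ at the origin. Harnack's inequality along a chain of $\O(T)$ discs, followed by Carath\'eodory's inequality, gives
\begin{equation}\label{crude}
|\psi(\xi)|\le C\e^{C|\xi|}\qquad(\xi\in U(r/4)).
\end{equation}

\medskip\noindent\emph{Step 2: semiboundedness.} Let $\cH$ be any self-adjoint realisation with the Dirichlet condition at $0$, and let $\rho$ be its spectral measure. Thus $\varphi\mapsto\int\varphi(x)\sS(\im k,x)\,\d x$, with $k^2=\lambda$, is unitary onto $L^2(\d\rho(\lambda))$ and carries $\cH$ to multiplication by $\lambda$ \cite[Ch.~9]{Teschl}.

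Let $L$ be the operator on $L^2(0,\ell)$ with kernel $L^-(x,y)$ for $y\le x$ and $0$ otherwise. By \eqref{GL}, the self-adjoint operator $(1+L)(1+\Omega)(1+L^*)-1$ has a kernel supported in $y\ge x$, so it vanishes. Let $\mathcal P_\ell$ be the space of sine transforms $g(k)=\int_0^\ell g_0(x)\sin(kx)\,\d x$ of functions $g_0\in L^2(0,\ell)$. If $g_0=(1+L^*)\varphi$, then \eqref{trans} gives $g(k)=k\int_0^\ell\varphi(x)\sS(\im k,x)\,\d x$. Hence
\begin{equation}\label{Q}
Q(g):=\int\Big|\frac{g(k)}k\Big|^2\d\rho(\lambda)=\|\varphi\|^2=\langle(1+\Omega)g_0,g_0\rangle.
\end{equation}

Take a non-zero $g\in\mathcal P_1$ with $g_0\ge0$. For $t>0$, the function $g(k)\cos(kt)$ belongs to $\mathcal P_{t+1}$, and its norm in $L^2(\mathbb R)$ is bounded. Since $|\Omega(x,y)|\le C\e^{\sigma(x+y)}$, formula \eqref{Q} gives $Q(g\cos(kt))\le C\e^{2\sigma t}$. But $g(k)/k>0$ for imaginary $k$. Letting $t\to+\infty$, we see that $\rho$ vanishes on $\lambda<-\sigma^2$. Thus $\cH\ge-\sigma^2$, which proves (i).

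Next, $W-W_\cH=(Y_\cH-Y)\sS$. Evaluate this at $x=T$ and let $u\to+\infty$. By Lemma \ref{lemsum} and \eqref{resolvent}, $Y_\cH-Y=\O(u^5\e^{-uT})$ for every $T$. A polynomially bounded analytic function in a half-plane that decays faster than every exponential on the real axis vanishes identically. So $Y=Y_\cH$ and $W=W_\cH$.

From \eqref{resolvent} and \eqref{crude} we now obtain
\begin{equation}\label{WG}
|G(u,T)|\le\e^{CT}|u|^4,\qquad |W(u,T)|\le\e^{CT}|u|^4\e^{-T\Re u}\qquad(\Re u\ge\sigma+1).
\end{equation}
For the second bound, we have applied the Phragm\'en--Lindel\"of principle to the bounded function $u^{-4}\e^{uT}W(u,T)$.

\medskip\noindent\emph{Step 3: high frequencies are transmitted.} We claim that
\begin{equation}\label{transmit}
|\sS(u,T)|\le\e^{CT}|u|^2\e^{3T|\Re u|}\qquad(\Im u\ge CT).
\end{equation}
Put $\ell=T+1$. Apply Lemma \ref{lemcos} with $\xi=42\ell$ and $N$ comparable to $T$. With \eqref{Q}, it provides a number $R$, comparable to $T$, such that
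\begin{equation}\label{Qlower}
\frac\pi2Q(h)=\int_0^{+\infty}|h|^2(1+\omega)\,\d k\ge\frac12\int_R^{+\infty}|h|^2\,\d k-\e^{CT}\int_0^R|h|^2\,\d k\qquad(h\in\mathcal P_{42\ell}).
\end{equation}

Let $g\in\mathcal P_\ell$, and let $\|g\|_*$ be its norm in $L^2(3R,+\infty)$. Put $R'=3R+1$. For a unit vector $\varphi\in L^2(0,1)$, the function
\[
\exp\big(-\ell\sqrt{R'^2-k^2}\,\big)\int_0^1g(k+y)\varphi(y)\,\d y
\]
is bounded in the $k$-plane slit along the real rays $|k|\ge R'$, because $\Re\sqrt{R'^2-k^2}\ge|\Im k|$. On the slits its modulus is at most $\|g\|_*$, and hence the same is true everywhere. Taking the supremum over $\varphi$ and using the sub-mean value property of $|g|^2$, we get
\begin{equation}\label{remez}
|g(k)|\le C\|g\|_*\e^{5R\ell}\quad(|k|\le R),\qquad |g(k)|\le C\|g\|_*\e^{2\ell(|\Im k|+2)}\quad(\Re k\ge7R).
\end{equation}

To discard the low frequencies in \eqref{Qlower}, we use the positivity of $\rho$. Let $n=\lceil2R\ell\rceil$ and
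\[
\chi(k)=\int_{|y|>2R}P(k-y)\,\d y,\qquad P(k)=c_n\left(\frac{\sin(10k/R)}{10k/R}\right)^{2n},
\]
where $c_n\le C\sqrt n/R$ is chosen so that $\int_{\mathbb R}P=1$. The function $\chi$ is even and entire, of exponential type at most $41\ell$. The mass of $P$ outside $[-R,R]$ is at most $C\sqrt n\,10^{-2n}\le\e^{-6R\ell}$. Therefore $0\le\chi\le1$ on $\mathbb R$, $\chi\le\e^{-6R\ell}$ on $[-R,R]$, and $\chi\ge\frac12$ for real $|k|\ge3R$. The same tail estimate gives $|\chi|\le1$ on $\im[-\sigma,\sigma]$. So $\chi g\in\mathcal P_{42\ell}$, and $|\chi|\le1$ on the support of $\rho$. By \eqref{Qlower} and \eqref{remez},
\[
\frac\pi2Q(g)\ge\frac\pi2Q(\chi g)\ge\Big(\frac18-CR\,\e^{CT-2R\ell}\Big)\|g\|_*^2\ge\frac1{10}\|g\|_*^2.
\]
Combining this with \eqref{Q} and the second part of \eqref{remez}, we find that
\[
\Big|k\int_0^\ell\varphi(x)\sS(\im k,x)\,\d x\Big|\le C\|\varphi\|\,\e^{2\ell(|\Im k|+2)}\qquad(\Re k\ge7R)
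\]
for all $\varphi\in L^2(0,\ell)$. This bounds the norm of $\sS(\im k,\cdot)$ in $L^2(0,\ell)$. Now \eqref{local} and \eqref{crude} give \eqref{transmit}.

\medskip\noindent\emph{Step 4: continuing the Green function across the spectrum.} In this step all solutions are evaluated at $x=T$. Put $H(u)=2uG(u,T)$ for $\Re u\ge\sigma+1$, and extend $H$ as an even function. Write $u=a+\im k$, and consider the thin sector
\[
\Sigma=\{|a|\le\eta k,\ |u|\ge R_1\},\qquad \eta=\frac r{24T},
\]
where $R_1$ is a sufficiently large fixed multiple of $T$. Define the entire functions
\[
Y_\pm(u)=u+\int_0^{12T\mp\im r}\e^{-ut}F(t)\,\d t,
\]
integrating first vertically and then horizontally. In $\Sigma$ the integrals for $Y_+(u)$ and $Y_-(-u)$ are $\O(1/k)+\O(\e^{CT-rk/2})$. Hence $\Delta=Y_+(u)-Y_-(-u)=2u+\O(1)$ there. Put
\[
W_+=\sC-Y_+(u)\sS,\qquad W_-=\sC-Y_-(-u)\sS,\qquad H^\#=\frac{2uW_+W_-}\Delta=2u\Big(W_+\sS+\frac{W_+^2}\Delta\Big).
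\]
The function $H^\#$ is analytic in $\Sigma$. Since $\psi$ and $F$ are real, both $H$ and $H^\#$ are conjugated by the reflection $u\mapsto-\bar u$.

Suppose that $u\in\Sigma$ and $\frac12\eta k\le a\le\eta k$. Then $|Y-Y_+|\le C\e^{-rk}$. By \eqref{transmit} and \eqref{WG},
\[
|\sS|^2\le\e^{CT}|u|^4\e^{rk/4},\qquad |W|\le\e^{CT}|u|^4\e^{-rk/48}.
\]
As $W_+-W=(Y-Y_+)\sS$ and $G=W\sS$, we conclude, using also the reflection, that
\begin{equation}\label{jump}
|H^\#-H|\le\e^{-c|u|}\qquad(u\in\Sigma,\ \tfrac12\eta k\le|a|\le\eta k).
\end{equation}

We next apply the Phragm\'en--Lindel\"of principle twice. In the part of $\Sigma$ outside a circle $|u|=s$, the arc on this circle has harmonic measure at most $C(s/|u|)^{cT}$. By \eqref{trivial} and \eqref{crude}, $\log|H^\#|\le C|u|+\e^{CT}$ throughout $\Sigma$. On the two sides $|H^\#|\le\e^{CT}|u|^5$, by \eqref{WG} and \eqref{jump}. Hence $|H^\#|\le\e^{CT}|u|^5$ for $|u|\ge R_2$, where $R_2$ is a large fixed multiple of $R_1$. Moreover $\Re H^\#\ge-\frac12$ on the sides, by \eqref{positive} and \eqref{jump}. The same argument, applied to the harmonic function $-\Re H^\#$, now gives $\Re H^\#\ge-1$ for $|u|\ge R_3$, where $R_3$ is a large fixed multiple of $R_2$.

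Glue $H$ and $H^\#$ by a smooth partition of unity in the variable $a/(\eta k)$, with transition in the zones of \eqref{jump}, and extend the result evenly. This gives a smooth function $\widetilde H$ on $|u|\ge R_3$, equal to $H$ near the real axis, such that $\Re\widetilde H\ge-1$ and $|\bar\partial\widetilde H|\le C\e^{-c|u|}$. The integral
\[
J(u)=\frac1\pi\iint_{|v|>R_3}\frac{\bar\partial\widetilde H(v)}{u-v}\,\d\Re v\,\d\Im v
\]
has modulus at most $1$. As $u\to+\infty$ it has an asymptotic expansion $\sum_{n\ge1}J_nu^{-n}$ with $|J_n|\le C^nn!$. The function $\widetilde H-J$ is analytic for $|u|>R_3$, with real part at least $-2$. It is therefore analytic at infinity, where its value is $\lim_{u\to+\infty}H(u)=1$. By Carath\'eodory's inequality its $n$th Laurent coefficient has modulus at most $6R_3^n$.

Let $\mathscr G$ denote the class of series $\sum_{n\ge0}a_n(T)u^{-n}$ with $|a_n(T)|\le(C(n+T))^n$ for some $C$. We have shown that the asymptotic expansion of $H$ belongs to $\mathscr G$.

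\medskip\noindent\emph{Step 5: conclusion.} Since $(j+T)^j(l+T)^l\le(j+l+T)^{j+l}$, the class $\mathscr G$ is closed under products, and under reciprocals when $a_0=1$. Let $\widehat Y_{\rm o}$ and $\widehat Y_{\rm e}$ be the odd and even parts of $\widehat Y(u,T)$ in $u$. As $u\to+\infty$,
\[
\frac1G=\frac{\sS'}\sS-\frac{W'}W\sim-\widehat Y(-u,T)+\widehat Y(u,T)=2\widehat Y_{\rm o}.
\]
Thus $H\sim u/\widehat Y_{\rm o}$, and $\widehat Y_{\rm o}/u\in\mathscr G$. In other words, $|Y_n(x)|\le(C(n+T))^{n+1}$ for odd $n$ and real $x$ with $|x-T|\le1$.

In the disc $|\xi-T|<r/8$, \eqref{Ybound} and \eqref{crude} give a bound that is larger by a factor of at most $\e^{C(n+1)T}$. By the two constants theorem, the real bound therefore persists, up to a constant factor, within distance $c/((n+1)T)$ of $T$. Cauchy's estimate gives $|Y_n'(T)|\le(C(n+T))^{n+2}$ for odd $n$, that is, $\widehat Y_{\rm o}'/u^2\in\mathscr G$. The Riccati equation implies $2\widehat Y_{\rm o}\widehat Y_{\rm e}=\widehat Y_{\rm o}'$, so $\widehat Y_{\rm e}/u\in\mathscr G$ as well. Altogether,
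\[
|Y_n(T)|\le(C(n+T))^{n+1}\qquad(n\ge1).
\]

It follows that $|F(t,T)|\le\e^{CT}$ for $|t|\le3\delta$, where $\delta\in(0,d)$ is independent of $T$. Let $\tau_T$ be the determinant formed with base point $T$ in place of $0$. Lemma \ref{lemcos}, with $N$ comparable to $T$, gives $\log|\tau_T(\zeta)|\le CT^2$ for $|\zeta|\le\delta$. By \eqref{tau}, $\log\tau_T$ is analytic in this disc and vanishes at its centre. The Borel--Carath\'eodory inequality yields
\[
|\psi(T+\zeta)|=2|(\log\tau_T)''(\zeta)|\le CT^2\qquad(|\zeta|\le\delta/2).
\]
This proves (ii). \qed

\section{Applications}\label{sec6}

\subsection{Meromorphic potentials}

Let $f_0$ and $f_2$ in \eqref{eq0} be meromorphic. The trajectory from $z_0$ in the direction $\theta$ is the pre-image of the ray $\arg\xi=\theta$.

Suppose that it ends at a zero of $f_0$ of order $n$, at which $f_2$ is analytic, and let $a$ be the corresponding value of $\xi$. Then
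\[
\psi(\xi)\sim-\frac{n(n+4)}{4(n+2)^2}\frac1{(\xi-a)^2}.
\]
The coefficient is negative, so this is never an apparent pole. By Theorem \ref{thm1}, $F$ cannot be continued along the closed segment $[0,2a]$, whatever $n$ and $f_2$ may be.

Suppose instead that the trajectory avoids the zeros of $f_0$ and the poles of $f_0$ and $f_2$, and tends to a pole $p$ of $f_0$ of order at least two. (The point at infinity is treated by inversion.) Then $\psi$ is analytic in a sector about the ray, in which $z\to p$ as $\xi\to\infty$ and $\psi-f_2/f_0$ is bounded. By Theorem \ref{thm2}, \emph{the WKB series is $1$-summable in the direction $\theta$ if and only if $f_2/f_0$ is bounded at $p$}. For instance, the series for the perturbed Airy equation $w''=(u^2z-z^2)w$, studied in \cite{ST}, is $1$-summable in no direction.

\subsection{The Bessel equation}

The function $z^{1/2}J_u(z)$ satisfies \eqref{eq0} with $f_0=z^{-2}$ and $f_2=-1-\frac14z^{-2}$. It is observed in \cite[\S6]{Nemes} that the hypotheses of that paper fail for this equation unless $z$ is rescaled. The obstruction is genuine. With $\xi=\log(z/z_0)$ we have $\psi=-z_0^2\e^{2\xi}$. The Borel transform is entire, but by Theorem \ref{thm2} the series is $1$-summable in the direction $\theta$ exactly when $\cos\theta<0$. If $z_0^2$ is real, Theorem \ref{thm3} shows that the series is not even Borel summable in the direction $0$. Since the second formal solution is obtained by changing the sign of $u$, the two solutions are never $1$-summable in the same direction.

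\subsection{Anharmonic and oscillating potentials}

If $\psi$ is entire and not constant, the WKB series diverges. Indeed, a convergent series is $1$-summable in every direction, so $\psi$ would be bounded by Theorem \ref{thm2}.

For a non-constant polynomial $\psi$, the series is $1$-summable in no direction. If the polynomial is real, the series is Borel summable in the direction $0$ exactly when the degree is $1$ or $2$ and the leading coefficient is positive. Thus the high energy expansion of the Weyl function is Borel summable for the harmonic oscillator, and for no anharmonic one.

Similarly, the series is Borel summable in the direction $0$ for $\psi=\xi^2\sin^2\xi$. It is not for $\psi=\xi\sin\xi$, which violates (i), nor for $\psi=\sin(\xi^2)$, which violates (ii) although it is bounded on the real axis.

\section{Discussion}\label{sec7}

For equation \eqref{eq}, we have characterised the principal singularities of the Borel transform, $1$-summability for complex potentials, and Borel summability for real potentials. Several questions are not answered here.

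Theorem \ref{thm3} uses self-adjointness, through the positivity of the spectral measure and through \eqref{positive}. We do not know whether quadratic growth is necessary for complex potentials. Theorems \ref{thm2} and \ref{thm3} also leave aside potentials with apparent poles, and Theorem \ref{thm1} concerns only straight paths of continuation.

Finally, we have not treated the additional term $u\phi(\xi)$ allowed in \cite{Nemes}. Theorem \ref{thm2} does not extend to it verbatim. The equation $W''=((u+\xi)^2+1)W$ has the solutions
\[
\e^{u\xi+\xi^2/2}\qquad\text{and}\qquad \e^{-u\xi-\xi^2/2}\int_0^{+\infty}\e^{-ut}\e^{-\xi t-t^2/4}\,\d t.
\]
Both WKB series are therefore $1$-summable in the directions $|\theta|<\pi/4$, although $\phi(\xi)=2\xi$ and $\psi(\xi)=\xi^2+1$ are unbounded. It would be interesting to find the correct criterion in this setting, and for equations of higher order.

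\end{document}
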